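\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{mathptmx, amsmath, amsthm, amssymb, xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}

\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sum}{Sum}
\newcommand{\tO}{\tilde{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\MaxCvg}{\textsc{MaxCov}\xspace}

\begin{document}

\title{The Pass Complexity of Maximum Coverage in Dynamic Streams}
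\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $m$ subsets of an $n$-element universe, maximum coverage asks for $k$ of them with the largest union. We study how many passes a small-space streaming algorithm needs for a $(1-1/e-\epsilon)$-approximation when sets can be both inserted and deleted.
\begin{enumerate}
\item {\em Algorithm.} We show that $O(\epsilon^{-1/2}\log m/\log\log m)$ passes suffice in $\epsilon^{-2}k\cdot\polylog(n,m)$ space. The previous bound for this space, due to Chakrabarti, McGregor and Wirth (ESA 2024), was $O(\log m+\epsilon^{-1}\log m/\log\log m)$ passes.
\item {\em Lower Bound.} As a function of $m$ and $\epsilon$, our number of passes is optimal up to a constant factor when $1/\polylog m\le\epsilon\le1/\log^2m$. It is optimal up to a factor $(\log m)^{o(1)}$ for all larger $\epsilon\le 1/200$. With $m^\delta$ space, for small constants $\delta$ and $\epsilon$, the answer is $\Theta(1/(\delta\sqrt\epsilon))$ passes. These bounds hold for arbitrary streaming algorithms.
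\item {\em Insert-Only Model.} Without deletions, $O(\sqrt{\epsilon^{-1}\log m/\log\log m})$ passes suffice in the same space. For small $\epsilon$ this improves on the known bound of $O(1/\epsilon)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

\paragraph{Background.} An instance of \emph{maximum coverage} (\MaxCvg) consists of $m$ subsets of $[n]=\{1,\ldots,n\}$ and a budget $k$. We write $\opt$ for the largest number of elements that $k$ of the sets can cover. The greedy algorithm covers at least $(1-1/e)\opt$ elements, and no polynomial-time algorithm achieves a better constant unless $\mathrm{P}=\mathrm{NP}$ \cite{Fei98}.

\paragraph{Data Stream Computation.} In the set streaming model of Saha and Getoor \cite{SG09}, the sets arrive one at a time. For \emph{insert-only} streams, McGregor and Vu \cite{MV19} obtained a $(1-1/e-\epsilon)$-approximation in $O(1/\epsilon)$ passes and $\tO(k/\epsilon^2)$ space, where $\tO$ hides $\polylog(n,m)$ factors.

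In a \emph{dynamic} stream, sets can also be deleted, and the instance consists of the sets that survive. An algorithm can no longer commit to a set on seeing it. Assadi and Khanna \cite{AK18} obtained the same ratio in this model with $O(\epsilon^{-1}\log m)$ passes and $\tO(n+k/\epsilon^4)$ space. Chakrabarti, McGregor and Wirth \cite{CMW24} reduced the space to $\tO(k/\epsilon^2)$ and the number of passes to
\[
O\left(\log m+\frac1\epsilon\cdot\frac{\log m}{\log\log m}\right).
\]
We know of no later improvement. We show that neither term of this bound is optimal, and that the true dependence on $\epsilon$ is $1/\sqrt\epsilon$.

\subsection{Our Results, Approach, and Related Work}

\begin{result}[Algorithm for Dynamic Model]\label{res:alg}
For every $s\ge2$, there is a $(1-1/e-\epsilon)$-approximation algorithm for \MaxCvg in dynamic streams with $\tO(sk/\epsilon^2)$ space and $O(\epsilon^{-1/2}\lceil\log m/\log s\rceil)$ passes. In particular, $\tO(k/\epsilon^2)$ space suffices with
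\[
O\left(\frac1{\sqrt\epsilon}\cdot\frac{\log m}{\log\log m}\right)\text{ passes.}
\]
\end{result}

This is Theorem~\ref{thm:dyn}. Like \cite{BV14,MV19,AK18,CMW24}, we add sets whose contribution reaches a decreasing threshold. The earlier dynamic algorithms keep sampling until no set is left above the threshold, and they do so for $\Theta(1/\epsilon)$ thresholds. We lower the threshold on a fixed schedule, and we allow a set to be \emph{late}, that is, to remain above it. Whenever a set is late, its sampling rate is multiplied by a fixed factor. As a result, each set is late for only an $O(\sqrt\epsilon)$ fraction of the schedule, and so it exceeds the threshold by only an $O(\sqrt\epsilon)$ fraction. The loss in coverage is the \emph{product} of these two quantities. The reweighting idea comes from Clarkson's algorithm for linear programming \cite{Cla95}, and a similar idea was used for streaming matching by Assadi \cite{Ass24}. The sampling argument is the sample-and-prune technique of Kumar et al.~\cite{KMVV15}.

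Given $W$ bits of memory, where $W$ is at least a suitable polynomial in $k$, $1/\epsilon$ and $\log(nm)$, Result~\ref{res:alg} uses $O(\epsilon^{-1/2}\lceil\log m/\log W\rceil)$ passes. Our second result shows that the two factors must be multiplied.

\begin{result}[Lower Bound for Dynamic Model]\label{res:lb}
Let $\epsilon\le1/200$ and $k\le W$, and let $L=\log m/\log W$ be at least a large constant. A randomized $(1-1/e-\epsilon)$-approximation algorithm for \MaxCvg in dynamic streams with $W$ bits of memory needs
\begin{itemize}
\item[(a)] $\Omega(L/\sqrt\epsilon)$ passes, if $\epsilon\le1/L^2$ and $k\ge\epsilon^{-10}$;
\item[(b)] $\Omega(L/\sqrt\epsilon)$ passes, if $k\ge(L/\epsilon)^L$;
\item[(c)] $\Omega(L/(\Phi\sqrt\epsilon))$ passes, if $k\ge(L/\epsilon)^\Phi$, for a certain $\Phi=2^{\Theta(\sqrt{\log L})}$.
\end{itemize}
This holds already for $n=O(\epsilon^{-2}k\log^2m)$. In (a), the stream has length $\poly(m)$.
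\end{result}

To compare the two results, consider any algorithm that works for all $k$ and uses space $\poly(n,k,1/\epsilon,\log m)$. If $1/\polylog m\le\epsilon\le1/\log^2m$, then (a) with $k=\lceil\epsilon^{-10}\rceil$ gives $\Omega(\epsilon^{-1/2}\log m/\log\log m)$ passes, matching Result~\ref{res:alg}. For larger $\epsilon\le1/200$, part (c) with $\log k=2^{\Theta(\sqrt{\log\log m})}$ matches it up to a factor $2^{O(\sqrt{\log\log m})}$. We do not know how to remove this factor. If instead the space is $m^\delta$, with $\delta$ and $\epsilon$ small constants and $k$ a large constant, then (b) gives the tight bound $\Theta(1/(\delta\sqrt\epsilon))$.

The proof is in Section~\ref{sec:lb}. The hard instance contains a hidden path of $p=\Theta(1/\sqrt\epsilon)$ pointers, and missing its last pointer costs an $\Omega(1/p^2)$ fraction of the coverage. This quadratic loss is modeled on Nesterov's worst-case function \cite{Nes04}; Li, Liu and Vondr\'ak \cite{LLV20} use a layered function in a similar spirit. The main new ingredient is a \emph{vault}, which stores one pointer among sets of little use so that reading it takes about $L$ passes. We combine the vaults by a pointer-chasing argument in the tradition of \cite{NW93}, and we reach the ratio $1-1/e$ with the set-disjointness gadget of \cite{MV19}.

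Finally, in Section~\ref{sec:insert} we adapt the algorithm to insert-only streams, where it needs only $O(\sqrt{\epsilon^{-1}\log m/\log\log m})$ passes.

\section{Further Related Work}

\paragraph{Dynamic streams.} Ene et al.~\cite{EEM25} study \MaxCvg when individual set-element incidences are updated. Their algorithm makes one pass, but its space is at least linear in the number of sets. Direct multi-pass lower bounds in dynamic graph streams are known for minimum spanning trees \cite{AKZ24} and for matchings \cite{ABK25}.

\paragraph{Lower bounds.} Assadi and Khanna \cite{AK18} showed that a constant-factor approximation of \MaxCvg in dynamic streams with $\tO(n)$ space needs $\Omega(\log n/\log\log n)$ passes. Their proof uses the reduction to linear sketches of Ai et al.~\cite{AHLW16}, and their bound does not grow with $1/\epsilon$. Ours does not use that reduction, and it applies even when $n=\polylog m$.

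Hajiaghayi, Mittal and Monemizadeh \cite{HMM26} recently proved that maximizing a general monotone submodular function under a cardinality constraint needs $\Omega(1/\epsilon)$ passes in small space, for each fixed $\epsilon$ and sufficiently large instances. Their bound concerns the range $1/\epsilon=O(\log m)$. Our algorithms show that, for coverage, the dependence on $1/\epsilon$ is sublinear beyond that range.

\section{Preliminaries}

Each stream token inserts an absent set or deletes a present one. It lists the elements of the set and an ID of $\polylog(n,m)$ bits, and an ID always refers to the same set. At most $m$ sets survive, and $k\le m$. Every pass reads the same stream. The output, determined by the final memory state, is a list of at most $k$ IDs of surviving sets. Our algorithms succeed with high probability (w.h.p.), meaning $1-1/\poly(m)$. Logarithms are to base~$2$, and $\tv$ is total variation distance.

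\begin{theorem}[Universe Subsampling {\cite[Section 2.3]{MV19}}]
Let $\epsilon\le1/3$. Given a guess in $[\opt/2,\opt]$, one can choose a random subset of $[n]$, described by $\tO(k/\epsilon^2)$ bits, and a number $v=O(\epsilon^{-2}k\log m)$ such that the following holds w.h.p. The instance restricted to the subset has optimum in $[v/4,v]$, and every $\alpha$-approximation for it is an $(\alpha-2\epsilon)$-approximation for the original instance.
\end{theorem}

As in \cite{MV19}, we run $O(\log n)$ guesses in parallel and abandon any run that exceeds its space bound. One last pass estimates the coverage of each run's solution within $1\pm\epsilon$ by a distinct-elements sketch, and we return the best. After rescaling $\epsilon$, our algorithms may therefore assume that they know a value $v=O(\epsilon^{-2}k\log m)$ with
\[
\opt\le v\le4\opt .
\]
Sets with more than $v$ elements do not survive and are ignored, so we can buffer the current set.

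We recover sampled sets by \emph{sparse recovery}. Fix a predicate on sets and a number $t$. One pass and $\tO(t)$ space suffice to list the IDs of the surviving sets that satisfy the predicate, or to report that there are more than $t$. It is enough to maintain their number and the first $t$ power sums of their IDs modulo a large prime.

We use three more known results. The first is a special case of \cite[Lemma 2.3]{BR94}.

\begin{theorem}[Limited Independence \cite{BR94}]\label{thm:tail}
Let $\lambda\ge4$ be even, and let $X$ be a sum of $\lambda$-wise independent indicator variables. If $A\ge\max\{\EE X,8\lambda\}$, then $\Pr[|X-\EE X|\ge A]\le8\cdot2^{-\lambda}$.
\end{theorem}

\begin{theorem}[Correlated Sampling \cite{Hol09}]\label{thm:corr}
Suppose Alice knows a distribution $\mu$ and Bob knows a distribution $\mu'$ on the same finite set. With public coins and no communication, they can draw samples from $\mu$ and $\mu'$ respectively that differ with probability at most $2\tv(\mu,\mu')$.
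\end{theorem}

\begin{theorem}[Set Disjointness \cite{CKS03}]\label{thm:disj}
Suppose $q$ players hold sets $E_1,\ldots,E_q\subseteq[n_0]$ that are either pairwise disjoint or have an element common to all. Deciding which, with bounded error, requires $\Omega(n_0/(q\log q))$ bits of communication.
\end{theorem}

\section{Dynamic Streams}\label{sec:dyn}

Set
\[
L=\left\lceil\frac{2\log m}{\log s}\right\rceil,\quad B=\lceil\epsilon^{-1/2}\rceil,\quad D=LB,\quad\eta=\frac1{40LB^2},\quad J=\lceil\log_{1+\eta}16\rceil,\quad\tau_j=\frac{v}{k(1+\eta)^j}.
\]
Note that $m^{1/L}\le\sqrt s$. We may assume $B\le k$. Otherwise the exact greedy algorithm meets our bounds in $2k$ passes: one pass finds a best set, using an $\ell_0$-sampler \cite{JST11} for each possible contribution $1,\ldots,\lfloor v\rfloor$, and the next pass reads that set.

Algorithm~\ref{alg:dyn} maintains a solution $Y$ and the set $C$ of elements it covers. To \emph{offer} $S$ at threshold $\tau$ means to add $S$ to the solution if $|S\setminus C|\ge\tau$, and to halt if this makes $|Y|=k$. The algorithm runs in steps $0,\ldots,J$, and step $0$ is made up of $L+1$ \emph{opening rounds}. A \emph{trial} is an opening round or one of the steps $1,\ldots,J$. A surviving set $S$ is \emph{late} in a completed trial or step if, at its end, $|S\setminus C|$ is at least the threshold it used.

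Each trial has its own hash function, which assigns $\lambda$-wise independent uniform values in $\{1/R,2/R,\ldots,1\}$ to the IDs. Here $\lambda=\Theta(k\log m)$ is even, with a large enough constant, and $R$ is a prime exceeding $m$ and all IDs. A set is \emph{nominated at rate} $p\in[1/m,1]$ if its hash value is at most $p$. This has probability between $p/2$ and $p$, and it is certain if $p=1$.

\begin{algorithm}[!htbp]
\caption{Threshold greedy with reweighting of late sets}\label{alg:dyn}
\begin{algorithmic}[1]
\State $Y\gets\emptyset$, $C\gets\emptyset$
\For{$i\gets0$ to $L$} \Comment{step $0$}
  \State nominate each surviving set at rate $m^{i/L-1}$
  \State offer the nominated sets at threshold $\tau_0$
\EndFor
\For{$j\gets1$ to $J$}
  \State let $a_j(S)$ be the number of steps among $1,\ldots,j-1$ in which $S$ was late
  \State nominate each surviving set $S$ at rate $p_j(S)=m^{a_j(S)/D-1}$
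  \State offer the nominated sets at threshold $\tau_j$
\EndFor
\end{algorithmic}
\end{algorithm}

A set nominated in a trial cannot be late in it. Since nomination at rate $1$ is certain, \emph{no set is late in step $0$, and no set is late in more than $D$ steps.}

To save passes, we split steps $1,\ldots,J$ into \emph{batches} of $B$ consecutive steps; the last batch may be shorter. The \emph{shortlist} of a batch starting at step $j$ consists of the surviving sets $S$ whose hash value is at most $\sqrt s\cdot p_j(S)$ in some step of the batch. A rate grows by a factor of at most $m^{B/D}\le\sqrt s$ within a batch, so the shortlist contains every set nominated in the batch. The shortlist of an opening round consists of its nominated sets with $|S\setminus C|\ge\tau_0$ at the start of the round.

The analysis rests on two lemmas, which we prove after the theorem.

\begin{lemma}\label{lem:approx}
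Consider any process that, in steps $j=0,\ldots,J$, offers some sets at threshold $\tau_j$. Suppose that no set is late in step $0$, and that each set is late in at most $D$ steps in total and in at most $D'$ consecutive steps, where $1\le D'\le1/(40\eta)$. Then the process covers at least $(1-1/e-\eta-4\eta^2DD')\opt$ elements. This holds for any $\eta>0$, with $J$ and $\tau_j$ defined from $\eta$ as above.
\end{lemma}

\begin{lemma}\label{lem:short}
W.h.p., every shortlist has $O(s\lambda)$ sets.
\end{lemma}

\begin{theorem}\label{thm:dyn}
For every $s\ge2$, a $(1-1/e-\epsilon)$-approximation for \MaxCvg in a dynamic stream can be found w.h.p.\ using $\tO(sk/\epsilon^2)$ space and $O(\epsilon^{-1/2}\lceil\log m/\log s\rceil)$ passes.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:approx} with $D'=D$. We have $\eta D=1/(40B)$, so the loss is $\eta+4(\eta D)^2\le\epsilon$.

We store with each element of $C$ the step in which it was covered. When a set $S$ appears in the stream, these labels tell us the earlier steps in which $S$ was late, and hence its current rate. So we can test membership in the next shortlist on the fly. By Lemma~\ref{lem:short}, one pass of sparse recovery in $\tO(sk)$ space finds the IDs on that shortlist.

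For an opening round, a second pass offers each shortlisted set when it first appears. We already know that these sets survive, and we do not need to store them.

For a batch, a second pass stores $S\setminus C$ for each shortlisted $S$, and we then carry out all steps of the batch in memory. After step $0$ we have $|S\setminus C|<v/k$ for every surviving set, so we store $O(s\lambda v/k)=\tO(sk/\epsilon^2)$ elements. The labeled set $C$ takes $\tO(v)$ space, and the hash functions take $\tO((J+L)\lambda)=\tO(k/\epsilon)$ space. The number of passes is $2(L+1)+2\lceil J/B\rceil=O(LB)$.
\end{proof}

\subsection{The Cost of Late Sets}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $j^*$ be the step in which the process stops, and let $C_j$ be the covered set after step $j\le j^*$. Let $O_1,\ldots,O_k$ be an optimal solution. Define
\[
f_j=\frac{|C_j|}{\opt},\qquad t_j=\frac{k\tau_j}{\opt},\qquad x_j=\frac1{\opt}\sum_{i=1}^k\max\{0,\,|O_i\setminus C_j|-\tau_j\},
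\]
and $f_{-1}=0$. Then $1\le t_0\le4$ and $t_J\le1/4$. Since $\opt\le|C_j|+\sum_i|O_i\setminus C_j|$,
\begin{equation}\label{eq:opt}
f_j+x_j\ge1-t_j .
\end{equation}

Suppose $O_i$ is late in step $j<j^*$. It was not late in some step $j'$ with $j-D'\le j'<j$, so
\[
|O_i\setminus C_j|-\tau_j<\tau_{j'}-\tau_j\le\eta D'\tau_0\le4\eta D'\opt/k .
\]
Each $O_i$ is late at most $D$ times. Therefore
\begin{equation}\label{eq:excess}
x_j\le4\eta D'\quad(j<j^*),\qquad\text{and}\qquad\sum_{j<j^*}x_j\le4\eta DD' .
\end{equation}

Put $t=t_{j^*}$. If $t\le1/4$, then \eqref{eq:opt} and \eqref{eq:excess} give $f_{j^*-1}\ge1-(1+\eta)/4-1/10>1-1/e$, because $\eta\le1/40$. Otherwise $j^*<J$, so $k$ sets were chosen. A set chosen in step $j$ increases the covered fraction by at least $t_j/k$. This settles the case $t\ge1$. For $t<1$, summation by parts gives
\[
1\le\sum_{j\le j^*}\frac{f_j-f_{j-1}}{t_j}=\frac{f_{j^*}}t-\sum_{j<j^*}f_j\int_{t_{j+1}}^{t_j}\frac{dy}{y^2}.
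\]
Each integral equals $\eta/t_j\le\eta/t$. For $y\in[t_{j+1},t_j]$ with $y\le1$, inequality \eqref{eq:opt} gives $f_j+x_j\ge1-y-\eta$. For $y>1$ we use $f_j+x_j\ge0$. Hence
\[
f_{j^*}\ge t+t\int_t^1\frac{1-y-\eta}{y^2}\,dy-\eta\sum_{j<j^*}x_j\ge1+t\ln t-\eta-4\eta^2DD' .
\]
The lemma follows since $t\ln t\ge-1/e$.
\end{proof}

\subsection{The Size of the Shortlists}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Call a pair (set, completed trial) a \emph{miss} if the set is late in that trial. The weight of the miss is the nomination rate of the set in that trial. We first show that w.h.p.\ the total weight of all misses is at most $16\lambda$.

A \emph{history} specifies a number of completed trials, at most $k$ chosen sets, and the trial in which each was chosen. Since $J+L\le\poly(m)$, there are $m^{O(k)}$ histories. A history determines $C$ after every completed trial, and therefore all rates and all misses. Fix a history whose misses have weight more than $16\lambda$. It can occur only if none of these fixed pairs is nominated. The expected number of nominated pairs among them is at least $8\lambda$, so by Theorem~\ref{thm:tail} the history has probability at most $8\cdot2^{-\lambda}$. A union bound proves the claim.

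Now condition on the execution up to the start of an opening round or batch, and suppose that the misses so far weigh at most $16\lambda$. The hash functions that define the next shortlist are still fresh.

The first opening round has expected shortlist size at most $1$. In a later opening round, only sets that were late in the preceding round are eligible, so the expected size is at most $m^{1/L}\cdot16\lambda\le16s\lambda$.

For a batch starting at step $j$, recall that $\sum_Sp_1(S)\le1$ and that a miss multiplies the rate of its set by $m^{1/D}\le(\sqrt s)^{1/B}\le1+\sqrt s/B$. Thus
\[
\sum_Sp_j(S)\le1+\frac{\sqrt s}B\cdot16\lambda .
\]
The expected number of pairs (set, step) that put a set on the shortlist is therefore at most $B\sqrt s\sum_Sp_j(S)\le B\sqrt s+16s\lambda\le17s\lambda$.

In every case, Theorem~\ref{thm:tail} bounds the shortlist by $34s\lambda$, except with probability $8\cdot2^{-\lambda}$. A union bound over rounds and batches completes the proof.
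\end{proof}

\section{The Lower Bound}\label{sec:lb}

The notation of this section is independent of Section~\ref{sec:dyn}. Fix positive integers $p,P,H,t$ with $P\le p$, and put
\[
\ell=\binom{H+t}t-1,\qquad r=P\ell,\qquad G=(4pr)^2,\qquad K=G^{H+2}.
\]

\begin{theorem}\label{thm:lb}
There is a constant $c_0\ge1$ such that the following holds. Let $r\ge4$, $G^{H+4}\le k\le W$ and $m\ge W^{c_06^tr}$. A dynamic streaming algorithm with $W$ bits of memory that finds a $(1-1/e-1/(200p^2))$-approximation with probability $2/3$ needs more than $p(\lfloor r/2\rfloor-1)$ passes. This holds for $n=O(p^4kH\log m)$ and streams of length $m^{O(H)}$ in which each ID is inserted at most once.
\end{theorem}

To deduce Result~\ref{res:lb}, take $p=\lfloor(200\epsilon)^{-1/2}\rfloor$ and $L=\log m/\log W$. The conditions become $c_06^tr\le L$ and $k\ge(4pr)^{2H+8}$, and the bound is $\Omega(pr)$.
\begin{itemize}
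\item[(a)] Take $H=t=1$ and $r=P=\min\{p,\lfloor L/(6c_0)\rfloor\}=\Omega(L)$. Then $(4pr)^{10}\le\epsilon^{-10}$.
\item[(b)] Take $P=t=1$ and $r=H=\lfloor L/(6c_0)\rfloor$. Then $4pr\le L/\epsilon$ and $2H+8\le L$.
\item[(c)] Take $P=1$, $t=\lceil\sqrt{\log L}\rceil$, and the largest $H$ with $c_06^t\ell\le L$. Increasing $H$ by one multiplies $\ell+1$ by at most $t+1$, so $r=L/2^{O(t)}$. Also $(H/t)^t\le\ell\le2^{t^2}$, so $H\le t2^t$.
\end{itemize}

For the proof of the theorem, put
\[
w=prW,\qquad\gamma=\frac1{400p},\qquad M=\frac{2pw}{\gamma^6},\qquad q=\left\lfloor\frac k{pK}\right\rfloor .
\]
Note that $M=\poly(W)$ and $q>128p^2$. Elements of $[M]$ are \emph{keys}. For an integer $d$ chosen below, a \emph{name} is an element of $\cN=[M]\times\ZZ_K^{Pd}$. We identify a multiset of names with its vector of multiplicities. For a string $u$ and $h\in\ZZ_K$, we write $u+h$ for the result of adding $h$ to every entry.

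The following lemma is the heart of the argument. Its proof is deferred to Sections~\ref{sec:hide} and~\ref{sec:vault}.

\begin{lemma}[Vaults]\label{lem:vault}
There are an integer $d$ and a random triple $(b,I,\cH)$ with the following properties. Here the \emph{pointer} $b$ is a uniform key, $I$ is a multiset of names, and $\cH\subseteq[Pd]\times\ZZ_K$.
\begin{itemize}
\item[(V1)] Always $|I|\le W^{O(6^tr)}$. Also $|\cN|\le W^{O(6^trH)}$.
\item[(V2)] For some string $u$, the multiset $I$ contains the \emph{core} $\{(b,u+h):h\in\ZZ_K\}$.
\item[(V3)] The set $\cH$ has density at most $\ell/G^2$. Given any value of $b$, with probability at least $1-1/(200p)$, every name $(b',x)\in I$ outside the core has $(c,x_c)\in\cH$ for at least a $1/(2P)$ fraction of the positions $c$.
\item[(V4)] Let $R\ge2$. Give Alice and Bob \emph{shares} $A,B\in\ZZ_R^{\cN}$, uniformly random subject to $A+B=I$. If they exchange at most $r$ messages of $w$ bits and Bob then lists at most $\theta M$ keys, his list contains $b$ with probability at most $\theta+\gamma$.
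\end{itemize}
\end{lemma}

\subsection{The Hard Instance}

A \emph{vault} is a sample $(b,I,\cH,A,B)$ from Lemma~\ref{lem:vault}, with $R=200pM\max|I|$. We use independent vaults arranged in levels $1,\ldots,p$. Level $1$ has one vault, with key $a_0=1$. Each other level has one vault for every key. Let $a_i$ be the pointer of the vault with key $a_{i-1}$ in level $i$. These $p$ vaults form the \emph{path}. A key is \emph{good} if it is at most $M/2$, and \emph{bad} otherwise.

\paragraph{The sets.} We first define the sets as events in a finite probability space $\Omega$, which does not depend on the vaults. A \emph{label} $\nu=(i,a,b,x)$ consists of a level $i$, a key $a$ and a name $(b,x)$. Let $n_0$ be a sufficiently large polynomial in $W$. A point of $\Omega$ has the following components, independent except as stated.
\begin{itemize}
\item A block $j\in\{0,\ldots,p\}$. Blocks $0$ and $p$ have probability $1/(2p)$ each, and the others $1/p$.
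\item A sign $\sigma_a\in\{\pm1\}$ for each key $a$. In block $0$ all signs are $-1$. In block $p$, $\sigma_a=+1$ exactly when $a$ is good. In the other blocks the signs are independent and uniform.
\item A uniform pair $(c,h)\in[Pd]\times\ZZ_K$.
\item A uniform $\zeta_{\nu,z}\in[q]$ for each label $\nu$ and each $z\in[n_0]$.
\end{itemize}
For $\nu=(i,a,b,x)$, let $T_\nu$ be the union of a \emph{left half} and a \emph{right half}:
\[
T_\nu=\{j=i-1,\ \sigma_a=-1,\ x_c=h\}\ \cup\ \{j=i,\ \sigma_b=+1,\ x_c=h\}.
\]
Each half has probability $1/(2pK)$, except that the right half is empty when $i=p$ and $b$ is bad. The sets of our instance have the form
\[
S_{\nu,z,y}=T_\nu\cap\{\zeta_{\nu,z}=y\},\qquad z\in[n_0],\ y\in[q].
\]

\paragraph{The stream.} Let $E=(E_1,\ldots,E_q)$ be an instance of set disjointness on $[n_0]$. The stream treats the vaults in order of level, and within a level in order of key. The vault with key $a$ in level $i$ contributes two consecutive segments. Read residues as integers in $\{0,\ldots,R-1\}$.
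\begin{itemize}
\item \emph{Insertions.} For $y=1,\ldots,q$ in turn, for each $z\in E_y$ and each name $f$, insert copies number $1,\ldots,A(f)$ of $S_{(i,a,f),z,y}$.
\item \emph{Deletions.} In the same order, delete copies number $1,\ldots,(-B)(f)$.
\end{itemize}
The ID of a copy consists of $(\nu,z,y)$ and its number. If $A(f)\ge I(f)$ for all $f$, then $(-B)(f)=A(f)-I(f)$, so the deletions are legal and $I(f)$ copies survive. Since $A$ is uniform and independent of $(b,I)$, this fails with probability at most $\max|I|/R$ per vault.

Call the vaults \emph{typical} if this condition holds in all of them and the event in (V3) holds in all path vaults. Given any value of $a_p$, they are typical with probability at least $0.99$.

\begin{lemma}\label{lem:gap}
Suppose the vaults are typical.
\begin{itemize}
\item[(i)] If $a_p$ is good and the sets $E_y$ have a common element, then at most $k$ surviving sets cover $\Omega$.
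\item[(ii)] If $a_p$ is bad and the sets $E_y$ are pairwise disjoint, then the union of any $k$ surviving sets has probability at most $1-1/e-1/(90p^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The $K$ events $T_\nu$ from the core of the $i$th path vault together cover
\[
\{j=i-1,\ \sigma_{a_{i-1}}=-1\}\cup\{j=i,\ \sigma_{a_i}=+1\}.
\]
As $a_p$ is good, these $pK$ events cover $\Omega$. If $z$ is the common element, each of them is the union of the $q$ surviving sets $S_{\nu,z,y}$. This uses $pKq\le k$ sets.

(ii) Fix at most $k$ surviving sets, and discard repeated copies. Since the sets $E_y$ are disjoint, the remaining sets have distinct pairs $(\nu,z)$. Let $\Lambda=\frac1{q-1}\sum\mathbf 1_{T_\nu}$, summed over these sets. Averaging over the independent variables $\zeta_{\nu,z}$, the probability of being uncovered is
\[
\EE\,(1-1/q)^{(q-1)\Lambda}\ge\EE\,e^{-\Lambda}.
\]

Call a point \emph{hot} if $(c,h)$ lies in the set $\cH$ of some path vault. This event is independent of $(j,\sigma)$ and has probability $\rho\le p\ell/G^2\le1/(192p^2)$. Let $\psi=\sigma_{a_j}$ in blocks $j<p$, and $\psi=0$ in block $p$, so that $\EE\psi=-1/(2p)$. Put $\alpha=1/(4p)$. Define $\phi=1$ on hot points and $\phi=\alpha\psi$ elsewhere. We claim that every surviving label $\nu=(i,a,b,x)$ satisfies
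\begin{equation}\label{eq:dual}
pK\cdot\EE[(1-\phi)\mathbf 1_{T_\nu}]\le1 .
\end{equation}
The left side equals $(1-\beta)\,pK\cdot\EE[(1-\alpha\psi)\mathbf 1_{T_\nu}]$, where $\beta$ is the fraction of positions $c$ for which $(c,x_c)$ is hot. On the left half of $T_\nu$, the mean of $\psi$ is $-1$ if $a=a_{i-1}$, and $0$ otherwise. On the right half, it is $+1$ if $i<p$ and $b=a_i$, and $0$ otherwise. So the left side of \eqref{eq:dual} is at most
\begin{itemize}
\item $1$, for a name in a vault off the path;
\item $\frac{1+\alpha}2+\frac{1-\alpha}2=1$, for a core name on the path with $i<p$;
\item $\frac{1+\alpha}2$, for a core name on the path with $i=p$, whose right half is empty;
\item $(1-\frac1{2P})(1+\frac\alpha2)\le1$, for any other name on the path, by (V3) and $P\le p$.
\end{itemize}
This proves \eqref{eq:dual}. Summing it gives $\EE[(1-\phi)\Lambda]\le k/(pK(q-1))\le1+2/(q-1)$.

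For $g>0$, the tangent to $e^{1-\Lambda}$ at $\Lambda=1-\ln g$ gives $e^{1-\Lambda}\ge g(2-\ln g-\Lambda)\ge g(3-g-\Lambda)$. The outer inequality also holds for $g=0$. Taking $g=1-\phi$,
\[
e^{1-\Lambda}\ge2-\phi-\phi^2-(1-\phi)\Lambda .
\]
We have $\EE\phi\le-\alpha/(2p)+2\rho$ and $\EE\phi^2\le\alpha^2+\rho$. Therefore
\[
e\cdot\EE\,e^{-\Lambda}\ge1+\frac\alpha{2p}-\alpha^2-3\rho-\frac2{q-1}\ge1+\frac1{16p^2}-\frac1{64p^2}-\frac1{64p^2}=1+\frac1{32p^2}.
\]
Since $32e<90$, the claim follows.
\end{proof}

\subsection{Following the Path}

Fix $E$ and a deterministic algorithm with $W$ bits of memory that makes $pT$ passes, where $T=\lfloor r/2\rfloor-1$. Extend it arbitrarily to illegal streams. Let $\Pi_i$ record its memory at the $p+1$ level boundaries in each of the first $iT$ passes. This takes at most $(p+1)pTW\le pw$ bits.

\begin{lemma}\label{lem:path}
Let $i\in[p]$ and $\theta\in[0,1]$. For every function $\cL$ that maps $\Pi_i$ to a list of at most $\theta M$ keys, $\Pr[a_i\in\cL(\Pi_i)]\le\theta+4i\gamma$.
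\end{lemma}

\begin{proof}
The insertions of a vault depend only on $A$, and its deletions only on $B$. So if all other vaults are public, Alice and Bob can simulate a pass with two messages. For $i=1$ the lemma follows from (V4).

Let $i>1$ and assume the lemma for $i-1$. Write $\Pi=\Pi_{i-1}$, and let $V_1,\ldots,V_M$ be the vaults of level $i$. Let $\Delta(\Pi,a)$ be the distance $\tv$ between the prior law of $V_a$ and its law given $(\Pi,V_{<a})$, averaged over $V_{<a}$ given $\Pi$. The vaults are independent, so by the chain rule the mutual informations between $V_a$ and $(\Pi,V_{<a})$ sum to at most $pw$. By Pinsker's inequality,
\[
\EE\Big[\frac1M\sum_a\Delta(\Pi,a)\Big]\le\sqrt{pw/M}\le\gamma^3 .
\]
Call $a$ \emph{exposed} if $\Delta(\Pi,a)>\gamma$. By Markov's inequality, more than $\gamma M$ keys are exposed with probability at most $\gamma$. Apply the induction hypothesis to the list of exposed keys, replaced by the empty list when it is longer than $\gamma M$. It shows that $a_{i-1}$ is exposed with probability at most $2\gamma+4(i-1)\gamma$. Hence
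\[
\EE\,\Delta(\Pi,a_{i-1})\le(4i-1)\gamma .
\]

Each value of $\Pi$ imposes a separate condition on each level, so the levels are independent given $\Pi$. Put $a=a_{i-1}$, which is determined by the earlier levels. Let $\Xi$ consist of $\Pi$, all levels other than $i$, and $V_{<a}$. Then the law of $(\Xi,V_a)$ is within distance $(4i-1)\gamma$ of the law of $(\Xi,V)$, where $V$ is a fresh vault.

Consider the following protocol, in which $\Xi$ is public and the players hold the shares of a vault placed at key $a$ of level $i$.
\begin{enumerate}
\item From $\Xi$, both know the memory state entering this vault in each of the first $(i-1)T$ passes. With two messages of at most $w$ bits, they compute all the corresponding exit states.
\item They publicly sample $V_{>a}$, conditioned on its taking these exit states to the states recorded in $\Pi$ at the end of level $i$. If this is impossible, Bob outputs the empty list.
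\item They simulate $T$ more passes, and Bob outputs $\cL(\Pi_i)$.
\end{enumerate}
The protocol has $2+2T\le r$ messages. On input $(\Xi,V_a)$, step~2 draws $V_{>a}$ from its true conditional law, so Bob lists the pointer with probability $\Pr[a_i\in\cL(\Pi_i)]$. On input $(\Xi,V)$, he does so with probability at most $\theta+\gamma$, by (V4). These probabilities differ by at most $(4i-1)\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By (V1), for typical vaults at most $W^{O(6^tr)}\le m$ sets survive, and there are $m^{O(H)}$ possible IDs. Sample $n=O(p^4kH\log m)$ points of $\Omega$. By Hoeffding's inequality and a union bound, some sample approximates the probability of every union of at most $k$ sets $S_{\nu,z,y}$ within $1/(200p^2)$. Fix such a sample as the universe.\footnote{The stream contains equal sets with different IDs. To make them distinct, encode the ID of each set in $O(H\log m)$ extra universe elements. The slack $1/90-2/200>0$ absorbs the change in coverage.}

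Suppose an algorithm as in the theorem makes $pT$ passes. Say that it \emph{accepts} if its output names at most $k$ sets that cover at least $(1-1/e-1/(200p^2))n$ points. IDs determine sets, so acceptance depends only on the output.

If $E$ has a common element, then by Lemma~\ref{lem:gap}(i),
\[
\Pr[\text{accept}\mid a_p\text{ good}]\ge2/3-0.01 .
\]
Now let $E$ be pairwise disjoint. By Lemma~\ref{lem:gap}(ii), $\Pr[\text{accept}\mid a_p\text{ bad}]\le1/3+0.01$. For each fixing of the algorithm's coins, apply Lemma~\ref{lem:path} with $i=p$ and $\theta=1/2$, listing the good keys on acceptance and the bad keys otherwise. This list contains $a_p$ with probability at most $0.51$, so
\[
\Pr[\text{accept}\mid a_p\text{ good}]\le\Pr[\text{accept}\mid a_p\text{ bad}]+0.02\le1/3+0.03 .
\]

Thus $q$ players can solve set disjointness with bounded error. They publicly sample the vaults conditioned on $a_p$ being good, and they run the algorithm. Each of the at most $2pM$ segments has $q$ pieces, and player $y$ can generate the $y$th piece. The communication is $O(pT\cdot pM\cdot qW)$, which is bounded by a polynomial in $W$ that does not depend on $n_0$. For a large enough polynomial $n_0$, this contradicts Theorem~\ref{thm:disj}.
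\end{proof}

\subsection{Hiding Behind Clusters}\label{sec:hide}

It remains to construct the vaults. A vault will be a stack of random layers, each of which hides everything below it from one message.

Let $\Gamma$ be a finite abelian group, let $Z$ be uniform in $\Gamma$, and let $F\colon\Gamma\to\{0,1\}^w$ be a function. For a random element $X$ of $\Gamma$, let $F_X(z)$ be the law of $F(z+X)$. For $y\in\Gamma$, define
\[
\|y\|_X=\EE_Z\,\tv\big(F_X(Z),F_X(Z+y)\big).
\]
This depends on $X$ only through its law. We say that $X$ \emph{$\delta$-hides} $Y$ if $\EE\|Y\|_X\le\delta$ for every $F$. We use the same notation with laws in place of random elements.

\begin{lemma}\label{lem:norm}
For all $y,y'\in\Gamma$ and all $X,X'$:
\begin{itemize}
\item[(i)] $\|y+y'\|_X\le\|y\|_X+\|y'\|_X$.
\item[(ii)] If $X$ is a mixture of laws $X_U$, then $\|y\|_X\le\EE_U\|y\|_{X_U}$. In particular, $\|y\|_{X+X'}\le\|y\|_{X'}$ for independent $X$ and $X'$.
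\item[(iii)] $\|y\|_X\le2\,\EE\|X'\|_X+\|y\|_{X'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the triangle inequality, the convexity of $\tv$, and the shift invariance of $Z$. For (iii), take $X'$ independent of $X$. By convexity, $\EE_Z\tv(F_X(Z),F_{X+X'}(Z))\le\EE\|X'\|_X$, and likewise at $Z+y$. So $\|y\|_X\le2\,\EE\|X'\|_X+\|y\|_{X+X'}$, and (ii) finishes the proof.
\end{proof}

For a law $\mu$ on $\Gamma$, let $\Sum_N(\mu)$ be the law of $\xi_1Y_1+\cdots+\xi_NY_N$, where $Y_i\sim\mu$, the $\xi_i\in\{0,1\}$ are fair bits, and all are independent.

\begin{lemma}\label{lem:sum}
$\Sum_N(\mu)$ $2\sqrt{w/N}$-hides $\mu$.
\end{lemma}

\begin{proof}
Let $X$ be the sum, and let $X^-$ omit its last term. The terms are i.i.d., so given $Z$, the $w$-bit string $F(Z+X)$ carries at most $w/N$ bits of information about $\xi_NY_N$. By Pinsker's inequality,
\[
\tfrac12\,\EE\,\tv\big(F_{X^-}(Z),F_X(Z)\big)+\tfrac12\,\EE\,\tv\big(F_{X^-}(Z+Y_N),F_X(Z)\big)\le\sqrt{w/N}.
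\]
Hence $\EE\|Y_N\|_{X^-}\le2\sqrt{w/N}$. Now apply Lemma~\ref{lem:norm}(ii).
\end{proof}

Lemma~\ref{lem:sum} hides a sample behind other samples from the same law. In our instance, those would cover as much as the hidden one. We need to hide a uniform string behind strings whose entries mostly come from a short list.

A \emph{generator} $g$ on $\ZZ_K^d$ assigns to each string $x$ a law $g(x)$ on multisets of names. Let $\bar g$ be the mixture of these laws for uniform $x$. Hiding now refers to the group $\ZZ_R^{\cN}$; the constructions do not depend on $R$.

View a string $U\in\ZZ_K^{dG}$ as $d$ groups of $G$ entries. A \emph{child} of $U$ is a random string in $\ZZ_K^d$ with independent entries. Its $c$th entry takes one of $G+1$ equally likely options: it copies one of the $G$ entries of group $c$, or it is a fresh uniform value. Let $\mu_U$ be the mixture of $g(x)$ over a child $x$ of $U$. The \emph{cluster} generator $\Cl_Ng$, on $\ZZ_K^{dG}$, maps $U$ to $\Sum_N(\mu_U)$.

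\begin{lemma}\label{lem:cluster}
If $N$ is a cube, then $\overline{\Cl_Ng}$ $\ 6\sqrt w\,N^{-1/6}$-hides $\bar g$.
\end{lemma}

\begin{proof}
Let $U$ and $x$ be independent and uniform, let $Y\sim g(x)$, and put $X_U=\Sum_N(\mu_U)$. Let $\cU$ record, for each $c$, the multiset of $G+1$ values formed by $x_c$ and group $c$ of $U$. Let $x'$ choose each entry independently and uniformly from the corresponding multiset, and let $\mu'_{\cU}$ be the mixture of $g(x')$ given $\cU$. Put $N_0=N^{1/3}$ and $X'_{\cU}=\Sum_{N_0}(\mu'_{\cU})$. Apply Lemma~\ref{lem:norm}(iii) for each fixed $(U,x,Y)$ and average:
\[
\EE\|Y\|_{X_U}\le2\,\EE\|X'_{\cU}\|_{X_U}+\EE\|Y\|_{X'_{\cU}} .
\]

Given $\cU$ alone, $x$ has the same law as $x'$, because the $G+1$ values in each multiset are exchangeable. So $Y\sim\mu'_{\cU}$, and the last term is at most $2\sqrt{w/N_0}$ by Lemma~\ref{lem:sum}.

Given $U$ alone, $x'$ is a child of $U$, with $x$ supplying the fresh values. So each of the $N_0$ samples in $X'_{\cU}$ has law $\mu_U$. They are dependent, but Lemma~\ref{lem:norm}(i) and Lemma~\ref{lem:sum} still give $\EE\|X'_{\cU}\|_{X_U}\le2N_0\sqrt{w/N}$.

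Together, $\EE\|Y\|_{X_U}\le6\sqrt w\,N^{-1/6}$. Since $Y$ is independent of $U$, Lemma~\ref{lem:norm}(ii) completes the proof.
\end{proof}

A \emph{tower} over $g$ of height $j$ and size $N=N_1\cdots N_j$ is the law $\overline{\Cl_{N_j}\cdots\Cl_{N_1}g}$. To sample it, draw a uniform \emph{root} string, then $N_j$ children of the root, and so on, down to $N$ \emph{leaves} $x\in\ZZ_K^d$. Draw from $g(x)$ at each leaf, and add up a random subset of the results. Each leaf is marginally uniform. So by Lemma~\ref{lem:norm}(i), anything that $(\delta/N)$-hides $\bar g$ also $\delta$-hides the tower.

We can therefore hide a tower in two ways. We can put a cluster on top of it, which increases the height by one. Or we can start again from height one, which raises the size to the sixth power. Interleaving the two gives long sequences. Put $\delta=W^{-4}$, $Q=(36w/\delta^2)^3=\poly(W)$, and $\ell(H,t)=\binom{H+t}t-1$.

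\begin{lemma}\label{lem:chain}
For every generator $g$ and all $H,t\ge0$, there is a sequence of $\ell(H,t)$ towers over $g$, each of height at most $H$ and size at most $Q^{6^t\ell(H,t)}$, such that the first $\delta$-hides $\bar g$ and each later one $\delta$-hides its predecessor.
\end{lemma}

\begin{proof}
We use induction on $H+t$. The sequence is empty if $H=0$ or $t=0$. Otherwise, begin with the sequence for $(g,H,t-1)$, whose towers have size at most $N=Q^{6^{t-1}\ell(H,t-1)}$.

Let $g'=\Cl_{QN^6}g$. By Lemma~\ref{lem:cluster}, $\overline{g'}$ $(\delta/N)$-hides $\bar g$. So it $\delta$-hides $\bar g$ and every tower listed so far. Append $\overline{g'}$, and then the sequence for $(g',H-1,t)$. The appended laws are towers over $g$ of height at most $H$.

The total length is $\ell(H,t-1)+1+\ell(H-1,t)=\ell(H,t)$. The appended towers have size at most
\[
QN^6\cdot Q^{6^t\ell(H-1,t)}=Q^{1+6^t(\ell(H,t-1)+\ell(H-1,t))}\le Q^{6^t\ell(H,t)}.\qedhere
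\]
\end{proof}

\subsection{Building the Vaults}\label{sec:vault}

\begin{proof}[Proof of Lemma~\ref{lem:vault}]
Put $N=Q^{6^t\ell}$ and $d=\lceil4\log(200prN)/\log G\rceil$. Split the string of each name into $P$ \emph{parts} of length $d$. Draw $b$ and $u=(u_1,\ldots,u_P)$ independently and uniformly, and let $I_0$ be the core $\{(b,u+h):h\in\ZZ_K\}$.

We build $I_1,\ldots,I_P$ in stages. We maintain that, for all $\pi'>\pi$, part $\pi'$ of every name in $I_\pi$ has the form $u_{\pi'}+h$. Thus at stage $\pi$, the multiset $I_{\pi-1}$ is the sum of $K$ \emph{slices}, where slice $h$ consists of the names whose part $\pi$ is $u_\pi+h$.

Given $u_{>\pi}$, define a generator $g$ on $\ZZ_K^d$ as follows. To sample $g(x)$, choose $h$ uniformly, draw a fresh copy of $I_{\pi-1}$ conditioned on $u_{>\pi}$ and on $u_\pi=x-h$, and keep its slice $h$. Every name produced by $g(x)$ has part $\pi$ equal to $x$. Moreover, $\bar g$ is the law of a uniformly chosen slice of $I_{\pi-1}$, given $u_{>\pi}$.

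Draw \emph{layers} $X_1,\ldots,X_\ell$ from the towers over $g$ in Lemma~\ref{lem:chain}. Given $u_{>\pi}$, they are independent of each other and of everything drawn earlier. Set $I_\pi=I_{\pi-1}+X_1+\cdots+X_\ell$, which preserves the invariant. Finally, let $I=I_P$. It has $r=P\ell$ layers, and (V2) holds.

\emph{Property (V1).} Each stage multiplies the maximum size by at most $1+\ell N$, so $|I|\le K(1+\ell N)^P=W^{O(6^tr)}$. Also $\log|\cN|=\log M+Pd(H+2)\log G=O(6^trH\log W)$.

\emph{Property (V3).} In a layer of stage $\pi$, at most $G^H$ root entries can be copied down to a given position $c$ of part $\pi$. Put $(c,h)$ in $\cH$ whenever $h$ is the value of such an entry, in any of the $\ell$ layers of that stage. Then $\cH$ has density at most $\ell G^H/K=\ell/G^2$.

An entry of a leaf fails to be copied from the root with probability at most $H/G$, independently across its $d$ positions. Since $4H\le4\ell\le\sqrt G$, more than half of them fail with probability at most $2^d(H/G)^{d/2}\le G^{-d/4}$. There are at most $rN$ leaves, and the layers are independent of $b$. By the choice of $d$, except with probability $1/(200p)$, every name in every layer has at least $d/2$ of its $Pd$ positions in $\cH$.

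\emph{Property (V4).} We use round elimination \cite{MNSW98}, removing one message with each layer, from the last layer to the first. Suppose the players know $u_{>\pi}$ and hold shares of $X_j+Y$, where $X_j$ is a layer of stage $\pi$ and
\[
Y=I_{\pi-1}+X_1+\cdots+X_{j-1}.
\]
Condition on $u_{>\pi}$, so that $X_j$ is independent of $(Y,b)$. By Lemma~\ref{lem:chain} and repeated use of Lemma~\ref{lem:norm}(iii), $X_j$ $2\ell\delta$-hides each of $\bar g,X_1,\ldots,X_{j-1}$. By Lemma~\ref{lem:norm}(i), applied to the $K$ slices and the $j-1$ layers, $X_j$ $\delta'$-hides $Y$ with $\delta'=2\ell(K+\ell)\delta$.

Take any protocol for shares of $X_j+Y$, and treat all its coins as public. Suppose Alice speaks first; the other case is symmetric. For fixed coins, let $F$ be her message function. Players who hold shares $A',B'$ of $Y$ proceed as follows.

Alice knows the law $F_{X_j}(A')$, and Bob knows the law $F_{X_j}(-B')$. Since $A'=-B'+Y$ and $B'$ is uniform and independent of $Y$, their expected distance is $\EE\|Y\|_{X_j}\le\delta'$. By Theorem~\ref{thm:corr}, the players sample the first message without communicating, and they disagree with probability at most $2\delta'$. Alice privately samples $X_j$ conditioned on $F(A'+X_j)$ being her message. They then continue the protocol with shares $A'+X_j$ and $B'$.

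The pointer, these shares and Alice's message have exactly the joint law they have in the original protocol. So the new protocol has one message fewer, and its success probability is smaller by at most $2\delta'$. When the layers of stage $\pi$ are exhausted, we reveal $u_\pi$ and continue with stage $\pi-1$.

After $r$ eliminations no messages remain. Bob's share and $u$ are jointly independent of $b$, so he succeeds with probability at most $\theta$. The total loss is at most $2r\delta'\le8W^3\delta=8/W\le\gamma$.
\end{proof}

\section{Insert-Only Model}\label{sec:insert}

Without deletions, one pass can offer every set. This shortens the runs of consecutive late steps.

\begin{theorem}
In insert-only streams, a $(1-1/e-\epsilon)$-approximation for \MaxCvg can be found w.h.p.\ using $\tO(sk/\epsilon^2)$ space and $O\big(\sqrt{\epsilon^{-1}\lceil\log m/\log s\rceil}\big)$ passes, for every $s\ge2$.
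\end{theorem}

\begin{proof}
Keep $L$, $B$ and $D$ as in Section~\ref{sec:dyn}, but set $\eta=1/(40TB)$ with $T=\lceil\sqrt{L/\epsilon}\rceil$. Replace the opening rounds by one pass that offers every set at threshold $\tau_0$. End the last step of each batch with one extra pass that offers every set at that step's threshold.

Nominated sets are still never late, so the proof of Lemma~\ref{lem:short} and the space bound are unchanged. No set is late at the end of a batch, so Lemma~\ref{lem:approx} applies with $D'=B$. The loss is
\[
\eta+4\eta^2LB^2\le\frac\epsilon{40}+\frac L{400T^2}\le\epsilon .
\]
There are $\lceil J/B\rceil=O(T)$ batches, and each takes three passes.
\end{proof}

\section{Conclusion}

Allowing each set to stay above the greedy threshold for a short time reduces the number of passes for dynamic \MaxCvg to $O(\epsilon^{-1/2}\log m/\log\log m)$ in $\tO(k/\epsilon^2)$ space. In the worst case over $k$, this is optimal for $1/\polylog m\le\epsilon\le1/\log^2m$, and optimal up to a factor $2^{O(\sqrt{\log\log m})}$ for larger $\epsilon\le1/200$.

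Two questions remain. The first is the exact pass complexity for constant $\epsilon$ in space near-linear in $k$. The loss in our lower bound comes from the sixth power in Lemma~\ref{lem:chain}, so a sharper form of Lemma~\ref{lem:cluster} is the natural place to start. The second is whether the factor $\epsilon^{-2}$ in the space can be reduced without using more passes.

\end{document}
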